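\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{A simple counterexample to the complex $2n$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \textit{zero pattern} prescribes which entries of a matrix are zero and which are nonzero. An $n\times n$ pattern is \textit{spectrally arbitrary} over a field if the matrices with this pattern realize all monic polynomials of degree $n$ as their characteristic polynomials. Shitov showed, with $n=708$ and with the help of a computer, that such a pattern over $\mathbb{C}$ can have only $2n-1$ nonzero entries. We give a short proof that can be checked by hand and works for every even $n\geq22$. A variation gives a $16\times16$ zero pattern with $31$ nonzero entries which is spectrally arbitrary over $\mathbb{R}$.
\end{abstract}

\maketitle

How sparse can a spectrally arbitrary $n\times n$ pattern be? Such patterns were introduced in~\cite{DJOD}, and there are examples with $2n$ nonzero entries for all $n\geq2$ (see~\cite{GS}). An irreducible one needs at least $2n-1$ nonzero entries (see~\cite{BMOD} for $\mathbb{R}$ and~\cite{three} for any field). The $2n$ \textit{conjecture}, posed in~\cite{BMOD} for sign patterns, predicts that $2n$ is the true minimum. Shitov~\cite{zero} disproved its analogue for complex zero patterns. He solves by computer the inverse eigenvalue problem for an $8\times8$ pattern, confines the exceptional spectra to a hypersurface of degree $94$, and treats the spectra with eight equal eigenvalues separately. He then appends so many $2\times2$ blocks that, by the pigeonhole principle, any prescribed spectrum has a part that fits the $8\times8$ block.

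We keep this last idea of~\cite{zero} and replace everything that precedes it. Our special block is $4\times4$, and it realizes any four eigenvalues that lie in a narrow sector, so neither elimination nor a genericity argument is needed. We prove that, \textit{for every even $n\geq22$, there is an $n\times n$ zero pattern with $2n-1$ nonzero entries which is spectrally arbitrary over $\mathbb{C}$}.

Here is the construction. Let $S$ be the zero pattern of the matrix
$$X=\begin{pmatrix}
a&1&0&0\\
0&b&1&0\\
0&0&0&1\\
d&0&-c&0
\end{pmatrix},$$
where $a,b,c,d$ are nonzero. Expansion along the first column gives
\begin{equation}\label{eqX}
\begin{split}
\det(tI-X)&=(t-a)(t-b)(t^2+c)-d\\
&=t^4-(a+b)t^3+(ab+c)t^2-(a+b)ct+(abc-d).
\end{split}
\end{equation}
We cut $\mathbb{C}$ into seven \textit{parts}: the point $0$ and the six sectors
$$\{z\neq0:\ k\pi/3\leq\arg z<(k+1)\pi/3\},\qquad k=0,\ldots,5.$$
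We claim that \textit{any four numbers $\lambda_1,\ldots,\lambda_4$ from the same part, distinct or not, form the spectrum of a matrix with pattern $S$}.

For the part $\{0\}$, this is the identity $(t-1)(t+1)(t^2+1)+1=t^4$. For a sector, we may assume $0\leq\arg\lambda_j<\pi/3$, because multiplying a matrix by a nonzero scalar preserves its pattern. Write $f=\prod_j(t-\lambda_j)=t^4-e_1t^3+e_2t^2-e_3t+e_4$. Each of the numbers
$$e_1,\qquad e_3,\qquad e_1e_2-e_3=\sum_{j\neq k}\lambda_j^2\lambda_k+2e_3$$
is a sum of products of at most three $\lambda_j$'s. These products have arguments in $[0,\pi)$, so none of the three sums is zero. Hence $c=e_3/e_1$ and $e_2-c$ are nonzero, and so are the roots $a,b$ of $t^2-e_1t+(e_2-c)$. With $d=abc-e_4$, the polynomial~\eqref{eqX} equals $f$. Finally, $d\neq0$, since otherwise $t^2+c$ would divide $f$, and the sector would contain two opposite numbers. The claim follows.

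Next, the $2\times2$ pattern with no zeros is spectrally arbitrary over both $\mathbb{C}$ and $\mathbb{R}$. Indeed, $q=t^2-st+p$ is the characteristic polynomial of
$$\begin{pmatrix}x&1\\-q(x)&s-x\end{pmatrix},$$
and these entries are nonzero for all but finitely many $x$. As in~\cite{zero}, we write $D_{2m}$ for the direct sum of $m$ copies of this pattern.

Now take any family of $n$ complex numbers, where $n\geq22$ is even. Since $n>7\cdot3$, four of them lie in the same part and are realized by $S$. The others, split into pairs, are realized by $D_{n-4}$. So $\operatorname{diag}(S,D_{n-4})$ is spectrally arbitrary over $\mathbb{C}$, and it has $7+2(n-4)=2n-1$ nonzero entries. This completes the proof.\qed

\medskip

The example of~\cite{zero} also settles a question of McDonald and Yielding~\cite{McY} by showing that a direct summand of a spectrally arbitrary pattern need not be spectrally arbitrary. Ours does the same. Every matrix with pattern $S$ is diagonally similar to one of the form $X$, so, by~\eqref{eqX}, the coefficients of $t^3$ and $t$ in its characteristic polynomial are both zero or both nonzero. No quartic divisor of $t^3(t^3-1)$ has this property, so neither $S$ nor $\operatorname{diag}(S,D_2)$ is spectrally arbitrary. The direct sum of $16$ copies of $\operatorname{diag}(S,D_2)$ is spectrally arbitrary, because we can select the quadruples for the blocks $S$ one at a time. Passing through $1,2,4,8,16$ copies, as in the doubling argument of~\cite[Theorem~11]{sign}, we obtain the refinement mentioned in~\cite{zero}: for some pattern $P$ that is not spectrally arbitrary over $\mathbb{C}$, the pattern $\operatorname{diag}(P,P)$ is.

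We do not claim that the small pattern $S$ is itself new, since sparse patterns of order four have been studied for their inertias in~\cite{CV,EVV}. The use of a corner entry to shift the characteristic polynomial by a constant can be found, for instance, in~\cite[Section~3]{EVV}.

We close with the real case, which was left open in~\cite{zero,three} and is not needed for anything above. The block $S$ fails over $\mathbb{R}$, since $(t-1)^4$ forces $a,b=2\pm i$. The remedy is to replace the two linear factors in~\eqref{eqX} by quadratic ones. Let $T$ be the pattern, with $11$ nonzero entries, of the matrix
$$\begin{pmatrix}
-a_1&1&0&0&0&0\\
-b_1&0&1&0&0&0\\
0&0&-a_2&1&0&0\\
0&0&-b_2&0&1&0\\
0&0&0&0&0&1\\
d&0&0&0&-c&0
\end{pmatrix},$$
whose characteristic polynomial is $(t^2+a_1t+b_1)(t^2+a_2t+b_2)(t^2+c)-d$. To realize a monic real sextic $f$ by $T$ over $\mathbb{R}$, it suffices to find nonzero reals $c,d$ such that $f+d=(t^2+c)h$, where \textit{$h$ has no root on the imaginary axis and no pair of opposite real roots}. Indeed, the quartic $h$ is a product of two real quadratics $t^2+a_jt+b_j$, and this condition excludes both $a_j=0$ and $b_j=0$.

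If $f=g(t^2)$ is even, we take $d>0$ so large that the cubic $g+d$ has one real root $-c\neq0$ and two non-real roots. The roots of $h$ then have non-real squares, so the condition holds.

Suppose instead that all roots $\lambda_j$ of $f$ have negative real parts. We use the classical monotonicity of the argument, familiar from the Hermite--Biehler theorem. The continuous argument of $f(i\omega)$ has the derivative
$$\operatorname{Re}\frac{f'(i\omega)}{f(i\omega)}=\sum_{j=1}^6\frac{-\operatorname{Re}\lambda_j}{|i\omega-\lambda_j|^2}>0,$$
and it runs through $[0,3\pi)$ as $\omega$ runs through $[0,\infty)$. Thus $f(i\omega)$ is a negative real number for exactly one $\omega\geq0$, and this $\omega$ is positive. We put $c=\omega^2$ and $d=-f(i\omega)$. Then $\pm i\omega$ are the only roots of $f+d$ on the imaginary axis, and they are simple because $f'(i\omega)\neq0$. Also, $f$ has positive coefficients, so $f(x)>f(-x)$ for $x>0$, and the condition holds again. Negating the matrix, we also realize the sextics whose roots all have positive real parts.

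We finish with the count used in~\cite{sign} for a denser $6\times6$ block. A monic real polynomial of degree $16$ is a product of three real factors whose roots have negative, zero, and positive real parts, respectively. One of these has degree at least six, so it has a monic real divisor of degree six. This divisor is even if it comes from the middle factor, so $T$ realizes it in every case. The quotient is a product of five real quadratics and is realized by $D_{10}$. Hence \textit{the $16\times16$ zero pattern $\operatorname{diag}(T,D_{10})$, which has $31$ nonzero entries, is spectrally arbitrary over $\mathbb{R}$}. Our examples are reducible and the signs of their entries are not fixed, so they do not decide the $2n$ conjecture for sign patterns or for irreducible patterns.

\begin{thebibliography}{9}

\bibitem{BMOD} T. Britz, J. J. McDonald, D. D. Olesky, P. van den Driessche, Minimal spectrally arbitrary sign patterns, \textit{SIAM J. Matrix Anal. Appl.} 26 (2004) 257--271.

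\bibitem{CV} M. S. Cavers, K. N. Vander Meulen, Inertially arbitrary nonzero patterns of order 4, \textit{Electron. J. Linear Algebra} 16 (2007) 30--43.

\bibitem{DJOD} J. H. Drew, C. R. Johnson, D. D. Olesky, P. van den Driessche, Spectrally arbitrary patterns, \textit{Linear Algebra Appl.} 308 (2000) 121--137.

\bibitem{EVV} J. Earl, K. N. Vander Meulen, A. Van Tuyl, Refined inertia of matrix patterns, \textit{Electron. J. Linear Algebra} 32 (2017) 317--344.

\bibitem{GS} C. Garnett, B. L. Shader, A proof of the $T_n$ conjecture: Centralizers, Jacobians and spectrally arbitrary sign patterns, \textit{Linear Algebra Appl.} 436 (2012) 4451--4458.

\bibitem{McY} J. J. McDonald, A. A. Yielding, Complex spectrally arbitrary zero--nonzero patterns, \textit{Linear Multilinear Algebra} 60 (2012) 11--26.

\bibitem{zero} Y. Shitov, A counterexample on spectra of zero patterns, preprint (2016) arXiv:1612.01783.

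\bibitem{three} Y. Shitov, Three observations on spectra of zero-nonzero patterns, preprint (2017) arXiv:1705.08765.

\bibitem{sign} Y. Shitov, Counterexamples on spectra of sign patterns, \textit{Proc. Amer. Math. Soc.} 146 (2018) 3709--3713.

\end{thebibliography}

\end{document}
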